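\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{{\rm i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Short proofs for a quasi-linear Schr\"odinger equation]
{Short proofs of well-posedness, instability and stability for a
quasi-linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-linear Schr\"odinger equations, Cauchy problem, ground states,
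instability by blow-up, orbital stability}

\begin{document}

\begin{abstract}
We give elementary proofs of the theorems of Colin, Jeanjean and Squassina on
the Cauchy problem for the superfluid film equation and on the instability and
stability of its standing waves. Local well-posedness comes from the trace of a
$2\times2$ matrix. Instability by blow-up comes from one concavity inequality and
needs no elliptic regularity. Stability comes from averaging a scaling inequality
over translations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Models of superfluid films and of plasmas lead to the quasi-linear problem
\begin{equation}\label{eq}
\begin{cases}
\iu\phi_t+\Delta\phi+\phi\Delta|\phi|^2+f(|\phi|^2)\phi=0
  &\text{in $(0,\infty)\times\R^N$},\\
\phi(0,x)=a_0(x)&\text{in $\R^N$},
\end{cases}
\end{equation}
where $N\geq1$, $\phi$ is complex valued and $f:[0,\infty)\to\R$ is continuous.
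Colin, Jeanjean and Squassina~\cite{CJS} proved three principal results about it:
local well-posedness, instability of ground states by blow-up, and orbital
stability of the minimizers of given mass. These are Theorems 1.1, 1.3 and 1.4 in
the version of June 2009, whose numbering we follow. We prove the three of them
from textbook inequalities, using no result of~\cite{CJS}.

We start with the Cauchy problem. With $F(\sigma)=\int_0^\sigma f$, the energy is
$$
\E(\phi)=\frac12\int|\nabla\phi|^2+\frac14\int|\nabla|\phi|^2|^2
-\frac12\int F(|\phi|^2).
$$
(The last factor $\frac12$ is omitted in the first definition of $\E$
in~\cite{CJS}, but is present there for power nonlinearities.)

\begin{theorem}\label{cauchy}
Let $k>\frac N2+2$ be an even integer, let $g(z)=f(|z|^2)z$ be of class $C^k$ on
$\C=\R^2$, and let $a_0\in H^k$. There is $T>0$, depending on $a_0$ only through
a bound for $\|a_0\|_{H^k}$, such that~\eqref{eq} has exactly one solution
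\begin{equation}\label{class}
\phi\in L^\infty(0,T;H^k)\cap C([0,T];H^{k-2}).
\end{equation}
For all $t\in[0,T]$ it satisfies
\begin{equation}\label{cons}
\|\phi(t)\|_2=\|a_0\|_2,\qquad \E(\phi(t))=\E(a_0).
\end{equation}
\end{theorem}

The case $k=2\lfloor N/2\rfloor+4$, $f\in C^k$, is \cite[Theorem 1.1]{CJS}. Data
in $H^\infty$ had been treated by Poppenberg~\cite{Po}; see~\cite{KPV,MMT} for
general quasi-linear theories. The proof in~\cite{CJS} extends that of
Colin~\cite{Co}. It replaces~\eqref{eq} by a system for $N+3$ unknowns, applies
successive gauge transforms, and relies on~\cite{Co,Po} for the linear theory and
the contraction argument. The closest later proof that we know is
Iandoli's~\cite{Ia}, which refines~\cite{FI} and reaches the threshold
$\frac N2+2$ on tori for polynomial nonlinearities. It uses paradifferential
calculus, a diagonalization with a parametrix, a modified energy, a viscous linear
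problem and an iteration scheme. An energy proof for $N=1$ is announced
in~\cite{LQ}.

Our proof works on the equation itself and uses one estimate,
Lemma~\ref{energy}, obtained by integration by parts. That estimate gives the a
priori bound, the convergence of the approximations and uniqueness. No enlarged
system, symbolic calculus or existence theory for variable coefficients is
needed. The weight in the estimate is not new: it is what the gauges
of~\cite{CJS} amount to, and weights depending on the Sobolev index also appear
in~\cite{BDD,Ia}. Nor is the fourth order viscosity~\cite{KPV,BDD,Ia}. The
simplification is that, in real coordinates, the whole cancellation is the trace
identity~\eqref{trace}.
\medskip

For the remaining results $f(\sigma)=\sigma^{(p-1)/2}$, where $p>1$, and
$p<\frac{3N+2}{N-2}$ if $N\geq3$. A \emph{regular solution} on an interval is a
solution of~\eqref{eq} which, for some even $k>\frac N2+2$,
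satisfies~\eqref{class} and~\eqref{cons} on every subinterval $[0,T]$. On
$$
X=\{v\in H^1(\R^N,\C):\nabla|v|^2\in L^2\}
$$
we consider the action $\E_\omega(v)=\E(v)+\frac\omega2\|v\|_2^2$. The profile
$u\in X$ of a standing wave $e^{\iu\omega t}u(x)$ solves
\begin{equation}\label{gs}
-\Delta u-u\Delta|u|^2+\omega u=|u|^{p-1}u .
\end{equation}
This is understood weakly: writing $\ip zw=\Re(z\overline w)$, we require
\begin{equation}\label{weak}
\int\Big(\ip{\nabla u}{\nabla\psi}+\nabla|u|^2\cdot\nabla\ip u\psi
+(\omega-|u|^{p-1})\ip u\psi\Big)=0
\end{equation}
for all $\psi\in C_c^\infty(\R^N,\C)$. Let $m_\omega$ be the infimum of
$\E_\omega$ over the nonzero weak solutions. Those which attain it are the
\emph{ground states}.

\begin{theorem}\label{instab}
Let $\omega>0$ and $p>3+\frac4N$. Then ground states exist. For every ground
state $u$ and every $\eps>0$ there is $a_0\in C_c^\infty$ with
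$\|a_0-u\|_{H^1}<\eps$ for which~\eqref{eq} has no regular solution on
$[0,\infty)$. Thus, whenever the Cauchy problem is locally well posed, the
solution starting from $a_0$ blows up in finite time.
\end{theorem}

This contains \cite[Theorem 1.3]{CJS}, where local well-posedness is a
hypothesis. If $N\leq3$, then $p>4$ and Theorem~\ref{cauchy} applies with $k=4$.
In these dimensions the solution therefore exists for every admissible $p$, and
its $H^4$ norm tends to infinity in finite time.

The scheme is that of Berestycki and Cazenave~\cite{BC}. As in~\cite{CJS}, we
use Le Coz's observation~\cite{LC} that mass preserving dilations cross the Nehari
manifold. Here a single tangent line inequality replaces the problem with two
constraints and the case distinctions of~\cite{LC,CJS}. We also prove the Nehari
characterization, which~\cite{CJS} takes from~\cite{LWW}, in a way that gives the
Pohozaev identity at no cost. Consequently the dual change of variable and the
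regularity, symmetry and decay of ground states \cite[Theorem 1.2]{CJS} are not
needed, and we do not reprove them.
\medskip

For $c>0$ let
\begin{equation}\label{min}
m(c)=\inf\{\E(v):v\in X,\ \|v\|_2^2=c\}.
\end{equation}
Since $\E(|v|)\leq\E(v)$, real functions give the same infimum. We denote by
$\G(c)$ the set of minimizers, and by $\dist$ the distance in $H^1$.

\begin{theorem}\label{stab}
Let $1<p<3+\frac4N$. Then $m(c)<0$ for all $c>0$ if $p<1+\frac4N$, and for all
large $c$ otherwise. If $m(c)<0$, then $\G(c)\neq\emptyset$, and for every
$\eps>0$ there is $\delta>0$ such that each regular solution with
$\dist(a_0,\G(c))<\delta$ satisfies $\dist(\phi(t),\G(c))<\eps$
\begin{itemize}
\item[i)] on its whole interval of existence, if $N=1$ or $\E(a_0)<m(c)+\delta$;
\item[ii)] in all cases on the local existence interval $[0,T_0]$, where $T_0>0$
is taken so that
\begin{equation}\label{T0}
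\sup_{0\leq t\leq T_0}\|\phi(t)-a_0\|_{H^1}\leq(1+\|a_0\|_\infty)^{-1}.
\end{equation}
\end{itemize}
\end{theorem}

The substance is in i). Part ii) is included because~\cite{CJS} states stability
for $H^1$ perturbations up to an unspecified local existence time; see
Remark~\ref{topology}. As in~\cite{CL,CJS}, stability follows from the
compactness of minimizing sequences. We obtain compactness from one inequality,
without the concentration-compactness alternative~\cite{Lions}, a splitting lemma
or strict subadditivity. The same scaling argument locates the mass threshold of
\cite[Theorem 1.5]{CJS}, with no Moser iteration.

\begin{theorem}\label{threshold}
Let $1+\frac4N\leq p\leq3+\frac4N$. There is $c_*\in(0,\infty)$ such that:
\begin{itemize}
\item[i)] for $0<c<c_*$, the infimum $m(c)$ equals $0$ and is not attained;
\item[ii)] for $c>c_*$ and $p<3+\frac4N$, it is negative, attained, and strictly
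decreasing in $c$;
\item[iii)] for $c>c_*$ and $p=3+\frac4N$, it equals $-\infty$.
\end{itemize}
\end{theorem}

By iii), the endpoint has to be excluded from the existence assertion of
\cite[Theorem 1.5]{CJS}. We refer to~\cite{JL} for a finer study of the
threshold.

\bigskip
\begin{center}\textbf{Notations.}\end{center}
\begin{enumerate}
\item Function spaces and unmarked integrals are over $\R^N$, and $\|\cdot\|_q$
is the $L^q$ norm. The ball of center $y$ and radius $R$ is $\mathbb B(y,R)$.
\item We identify $\C$ with $\R^2$, so that $\ip\cdot\cdot$ is the Euclidean
product and multiplication by $\iu$ is the matrix
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
\item For $v\in X$ we put
\begin{gather*}
M(v)=\int|v|^2,\qquad A(v)=\frac12\int|\nabla v|^2,\\
B(v)=\frac14\int|\nabla|v|^2|^2,\qquad V(v)=\frac1{p+1}\int|v|^{p+1}.
\end{gather*}
For the power nonlinearity, $\E=A+B-V$.
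\item We set $\theta=\frac{N(p-1)}2$ and $v^\sigma(x)=\sigma^{N/2}v(\sigma x)$.
This dilation multiplies $M,A,B,V$ by $1,\sigma^2,\sigma^{N+2},\sigma^\theta$
respectively.
\item $K$ is a positive constant whose value may change at each occurrence.
\end{enumerate}

\medskip
\begin{center}\textbf{Organization of the paper.}\end{center}
Theorem~\ref{cauchy} is proved in Section~\ref{s2} and Theorem~\ref{instab} in
Section~\ref{s3}. Section~\ref{s4} contains the scaling inequality, the
compactness of minimizing sequences and Theorem~\ref{threshold}.
Theorem~\ref{stab} is deduced in Section~\ref{s5}.

\section{The Cauchy problem}\label{s2}

For $z\in\R^2$ let
$$
G(z)={\rm Id}+2zz^{\mathsf T},\qquad \lambda(z)=\det G(z)=1+2|z|^2.
$$
Since $\Delta|u|^2=2\ip u{\Delta u}+2|\nabla u|^2$, equation~\eqref{eq} is the
case $\eps=0$ of
\begin{equation}\label{visc}
u_t+\eps\Delta^2u=\NN(u):=J\big(G(u)\Delta u+2|\nabla u|^2u+g(u)\big),
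\qquad 0\leq\eps\leq1.
\end{equation}
Note that $k\geq4$, $H^{k-2}\subset L^\infty$ and $H^k\subset W^{2,\infty}$.
Given $u$, we write $G=G(u)$, $\lambda=\lambda(u)$, and for $\ell\in\{0,k\}$ we
define
$$
L_\ell w=J\Big(G\Delta w+\sum_{j=1}^N\Gamma_j\partial_jw\Big),\qquad
\Gamma_j=\ell\,\partial_jG+4u(\partial_ju)^{\mathsf T}.
$$
The first lemma says that $L_k$ governs the top derivatives of a solution and
$L_0$ the difference of two solutions. We use Moser's product inequality
\cite[Chapter 13, \S3]{Ta}: for components $U_1,\dots,U_r$ of
$U\in H^n\cap L^\infty$,
\begin{equation}\label{moser}
\|\partial^{\alpha_1}U_1\cdots\partial^{\alpha_r}U_r\|_2
\leq K\|U\|_\infty^{r-1}\|U\|_{H^n}
\quad\text{if }|\alpha_1|+\dots+|\alpha_r|\leq n.
\end{equation}
With the chain rule, it shows that $u\mapsto g(u)$ preserves bounded sets of
$H^k$, and that $\NN:H^k\to H^{k-2}$ is Lipschitz on bounded sets.

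\begin{lemma}\label{rem}
If $\|u\|_{H^k},\|v\|_{H^k}\leq R$, then, with $K=K(R)$,
\begin{align}
\|\Delta^{k/2}\NN(u)-L_k\Delta^{k/2}u\|_2&\leq K,\label{r1}\\
\|\NN(u)-\NN(v)-L_0(u-v)\|_2&\leq K\|u-v\|_2.\label{r2}
\end{align}
\end{lemma}

\begin{proof}
By Leibniz' rule, the terms of $\Delta^{k/2}\NN(u)$ which contain a derivative of
$u$ of order greater than $k$ add up to $L_k\Delta^{k/2}u$. Apart from
$J\Delta^{k/2}g(u)$, each other term is a product of three derivatives of $u$, of
orders $k\geq n_1\geq n_2\geq n_3\geq0$ with $n_1+n_2+n_3=k+2$. Then $n_1\geq2$
and $n_2+n_3\geq2$, so $\sum_i(n_i-2)_+\leq k-2$. Hence~\eqref{moser}, with
$U=(u,\nabla u,\nabla^2u)$ and $n=k-2$, gives~\eqref{r1}.

With $w=u-v$, the function estimated in~\eqref{r2} is
$$
J\big((G(u)-G(v))\Delta v+2|\nabla v|^2w+g(u)-g(v)-2|\nabla w|^2u\big).
$$
Its modulus is at most $K(|w|+|\nabla w|^2)$. An integration by parts gives
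$$
\|\nabla w\|_4^4\leq K\int|w||\nabla w|^2|\nabla^2w|
\leq K\|w\|_2\|\nabla w\|_4^2,
$$
so $\|\nabla w\|_4^2\leq K\|w\|_2$ and~\eqref{r2} follows.
\end{proof}

We come to the energy estimate.

\begin{lemma}\label{energy}
Let $u\in L^\infty(0,T;H^k)$, with $u_t\in L^2(0,T;H^{k-2})$,
solve~\eqref{visc}, and assume $\|u(t)\|_{H^k}\leq R$. Let $w\in L^2(0,T;H^2)$
and $h\in L^2(0,T;L^2)$ satisfy
$$
w_t+\eps\Delta^2w=L_\ell w+h.
$$
Put $P(z)=\lambda(z)^{(\ell-1)/2}G(z)$. Then $y(t)=\int\ip{P(u)w}w$ is absolutely
continuous and
$$
y'\leq K\big(\|w\|_2^2+\|h\|_2^2\big),
$$
where $K=K(R)$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Write $P=P(u)$, and let $S$ be the gradient of $z\mapsto\ip{P(z)w}w$ at $z=u$. It
is quadratic in $w$, with coefficients that are smooth functions of $u$. We have
$w\in L^2(0,T;H^2)\cap H^1(0,T;H^{-2})\subset C([0,T];L^2)$, while $P$ is bounded
in $W^{2,\infty}$ and $P_t\in L^2(0,T;L^\infty)$. Mollifying $w$ in $x$ therefore
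justifies the chain rule
$$
y'=\int\ip S{\NN(u)-\eps\Delta^2u}+2\int\ip{Pw}{L_\ell w+h-\eps\Delta^2w},
$$
where $\Delta^2w\in H^{-2}$ acts by duality. As $\|\NN(u)\|_\infty\leq K$, the
terms containing $\NN(u)$ and $h$ obey the required bound.

\emph{The term containing $L_\ell$.} Every symmetric $2\times2$ matrix satisfies
$GJG=(\det G)J$. Hence $PJ=bJG^{-1}$ with $b=\lambda^{(\ell+1)/2}$. Integrating
by parts and using $\ip{\partial_jw}{J\partial_jw}=0$, we find
$$
\int\ip{Pw}{L_\ell w}
=\int b\Big\langle w,J\Big(\Delta w+\sum_jG^{-1}\Gamma_j\partial_jw\Big)\Big\rangle
=\sum_j\int\ip w{JZ_j\partial_jw},
$$
where $Z_j=bG^{-1}\Gamma_j-(\partial_jb){\rm Id}$. Jacobi's formula gives
$\tr(G^{-1}\partial_jG)=\partial_j\lambda/\lambda$. Since $Gu=\lambda u$, the
trace of $4G^{-1}u(\partial_ju)^{\mathsf T}$ is also
$4\ip u{\partial_ju}/\lambda=\partial_j\lambda/\lambda$. Therefore
\begin{equation}\label{trace}
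\tr Z_j=(\ell+1)\,b\,\frac{\partial_j\lambda}\lambda-2\partial_jb=0.
\end{equation}
For a $2\times2$ matrix this means exactly that $JZ_j$ is symmetric. So
$$
2\int\ip w{JZ_j\partial_jw}=-\int\ip w{J(\partial_jZ_j)w}\leq K\|w\|_2^2.
$$

\emph{The terms containing $\eps$.} For almost every $t$ we have $S\in W^{2,1}$,
and both $\Delta u$ and $\eps\Delta^2u=\NN(u)-u_t$ are bounded. After two
integrations by parts these terms become
$$
-\eps\int\big(\ip{\Delta S}{\Delta u}+2\ip{\Delta(Pw)}{\Delta w}\big)
\leq-2\eps\int\ip{P\Delta w}{\Delta w}+\eps K\|w\|_{H^1}\|w\|_{H^2}.
$$
Now $P\geq K^{-1}{\rm Id}$, $\|w\|_{H^1}^2\leq K\|w\|_2\|w\|_{H^2}$ and
$\|w\|_{H^2}\leq K(\|w\|_2+\|\Delta w\|_2)$. By Young's inequality the right side
is at most $K\|w\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cauchy}]
\textbf{Step I (viscous solutions).} For $\eps>0$, the Fourier multiplier
$e^{-\eps t\Delta^2}$ maps $H^{k-2}$ to $H^k$ with norm at most
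$K(1+(\eps t)^{-1/2})$, which is integrable at $t=0$. The contraction principle,
applied to
$$
u(t)=e^{-\eps t\Delta^2}a_0+\int_0^te^{-\eps(t-s)\Delta^2}\NN(u(s))\,ds,
$$
gives a solution $u_\eps\in C([0,T_\eps);H^k)$ of~\eqref{visc}, which continues
as long as its $H^k$ norm stays bounded. By Plancherel's theorem and Young's
convolution inequality in $t$, the same formula gives
$u_\eps\in L^2(0,T;H^{k+2})$ for $T<T_\eps$. Hence
$\partial_tu_\eps\in L^2(0,T;H^{k-2})$.

\smallskip\noindent
\textbf{Step II (uniform bound).} The function $\NN(u)-J\Delta u$ is pointwise a
real multiple of $Ju$. So $\int\ip{\NN(u)}u=0$, and
$\|u_\eps(t)\|_2\leq\|a_0\|_2$. Apply Lemma~\ref{energy} with $\ell=k$,
$u=u_\eps$ and $w=\Delta^{k/2}u_\eps$. Here $P\geq{\rm Id}$, so
$$
\|u_\eps(t)\|_{H^k}^2\leq K\big(\|a_0\|_2^2+y(t)\big)
$$
with $K=K(N,k)$. As long as $y(t)\leq y(0)+1$, we thus have
$\|u_\eps(t)\|_{H^k}\leq R$ and, by~\eqref{r1}, $y'\leq K_0$. The constants $R$
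and $K_0$ depend only on a bound for $\|a_0\|_{H^k}$. Consequently every $u_\eps$
exists on $[0,T]$ with $T=1/(2K_0)$, and is bounded there by $R$ in $H^k$.

\smallskip\noindent
\textbf{Step III (convergence and uniqueness).} Apply Lemma~\ref{energy} with
$\ell=0$, $u=u_\eps$ and $w=u_\eps-u_{\eps'}$. Then
$$
h=\NN(u_\eps)-\NN(u_{\eps'})-L_0w+(\eps'-\eps)\Delta^2u_{\eps'},
$$
and~\eqref{r2} gives $\|h\|_2\leq K(\|w\|_2+|\eps-\eps'|)$. Since $y$ is
comparable to $\|w\|_2^2$ and $y(0)=0$, Gronwall's lemma yields
$$
\sup_{0\leq t\leq T}\|u_\eps(t)-u_{\eps'}(t)\|_2\leq K|\eps-\eps'|.
$$
By interpolation, $u_\eps$ converges in $C([0,T];H^{k-1})$, as $\eps\to0$, to
some $\phi\in L^\infty(0,T;H^k)$. As $H^{k-1}\subset H^2\cap W^{1,\infty}$, we can
pass to the limit in~\eqref{visc}, and $\phi$ solves~\eqref{eq}. Any solution in
the class~\eqref{class} has $\phi_t=\NN(\phi)\in L^\infty(0,T;H^{k-2})$. So the
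same estimate, with $\eps=\eps'=0$, applies to two such solutions and shows that
they coincide.

\smallskip\noindent
\textbf{Step IV (conservation laws).} The map $t\mapsto\phi(t)$ is Lipschitz with
values in $H^{k-2}\subset H^1\cap L^\infty$, where $\E$ is of class $C^1$. The
$L^2$ gradient of $\E$ at $\phi$ is $J\NN(\phi)$. Hence
$\frac d{dt}\E(\phi)=\int\ip{J\phi_t}{\phi_t}=0$, and
$\frac d{dt}\|\phi\|_2^2=2\int\ip{\NN(\phi)}\phi=0$.
\end{proof}

\section{Ground states and orbital instability}\label{s3}

We first record three standard facts, which also serve in the later sections.
Let $r>1$, with $r<\frac{3N+2}{N-2}$ if $N\geq3$. The Gagliardo--Nirenberg
inequality~\cite{Ni} for $|v|^2\in L^1$, $\nabla|v|^2\in L^2$, reads
\begin{equation}\label{GN}
\int|v|^{r+1}\leq KM(v)^\beta B(v)^\gamma,\qquad
\gamma=\frac{N(r-1)}{2(N+2)},\quad\beta=\frac{r+1}2-2\gamma>0.
\end{equation}
In particular $|v|^2\in H^1$ for $v\in X$. The other two facts concern sequences.
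\begin{itemize}
\item[(a)] If $v_n\to v$ in $H^1$ and $(v_n)$ is bounded in $L^\infty$, then
$M,A,B,V$ converge to their values at $v$. For $B$, use
$\nabla|v_n|^2=2\ip{v_n}{\nabla v_n}$ and dominated convergence.
\item[(b)] If $M,A,B$ are bounded along $(v_n)$, then a subsequence converges to
some $v\in X$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$, and
$\nabla|v_n|^2\rightharpoonup\nabla|v|^2$ in $L^2$. So $M,A,B$ are lower
semicontinuous along it. By~\eqref{GN} with some $r>p$ and interpolation, it
converges in $L^{p+1}$ on each set where it converges in $L^2$.
\end{itemize}

In the rest of this section $\omega>0$ and $p>3+\frac4N$, that is,
$\theta>N+2$. Set
\begin{align*}
I(v)&=\tfrac d{dt}\E_\omega(tv)\big|_{t=1}=2A(v)+4B(v)+\omega M(v)-(p+1)V(v),\\
Q(v)&=\tfrac d{d\sigma}\E_\omega(v^\sigma)\big|_{\sigma=1}
=2A(v)+(N+2)B(v)-\theta V(v).
\end{align*}
The following approximation lemma takes the place of elliptic regularity. Its
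second part uses Friedrichs' commutator argument~\cite{Fr}.

\begin{lemma}\label{approx}
Every $u\in X$ is the $H^1$ limit of a sequence in $C_c^\infty$ along which
$M,A,B,V$ converge to their values at $u$. If $u$ is a weak solution
of~\eqref{gs}, then $I(u)=0$.
\end{lemma}

\begin{proof}
The functions $u_\delta=u/(1+\delta|u|^2)$ are bounded. By the chain rule and
dominated convergence, as $\delta\to0$ they tend to $u$ in $H^1\cap L^{p+1}$,
while $|u_\delta|^2$ and $\ip u{u_\delta}$ tend to $|u|^2$ in $H^1$. Cutting off
and mollifying $u_\delta$, we get the first claim from (a).

Identity~\eqref{weak} passes to the limit whenever $\psi_n\to\psi$ in
$H^1\cap L^{p+1}$ and $\nabla\ip u{\psi_n}$ is bounded in $L^2$, because these
gradients then converge weakly. Let $\psi=\chi(\cdot/R)u_\delta$, where
$\chi\in C_c^\infty(\R^N,\R)$ equals $1$ near $0$. Let $\psi_\tau=\eta_\tau*\psi$,
where $\eta_\tau$ is a standard mollifier. Then
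$$
\partial_j\ip u{\psi_\tau}=\ip{\partial_ju}{\psi_\tau}
+\eta_\tau*\partial_j\ip u\psi
+\int\partial_j\eta_\tau(y)\ip{u-u(\cdot-y)}{\psi(\cdot-y)}\,dy.
$$
This is bounded in $L^2$ as $\tau\to0$, since $\psi\in L^\infty$ and
$\|u-u(\cdot-y)\|_2\leq|y|\|\nabla u\|_2$. Letting $\tau\to0$, then
$R\to\infty$, then $\delta\to0$, we obtain~\eqref{weak} with $\psi=u$. This is
$I(u)=0$.
\end{proof}

Next we characterize the ground states. The projection onto the Nehari manifold
used below is classical; see~\cite{SW}.

\begin{lemma}\label{nehari}
Ground states exist, each of them satisfies $Q(u)=0$, and
$$
m_\omega=d:=\inf\{\E_\omega(v):v\in X\setminus\{0\},\ I(v)=0\}.
$$
\end{lemma}

\begin{proof}
Let $v\neq0$. Since $p>3$, the function
$$
t^{-4}I(tv)=t^{-2}\big(2A(v)+\omega M(v)\big)+4B(v)-(p+1)t^{p-3}V(v)
$$
has negative derivative and exactly one zero $t(v)>0$. This zero is a $C^1$
function of the four numbers $M,A,B,V$, and $t(v)\leq1$ if $I(v)\leq0$. Also
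$$
W:=\E_\omega-\frac I{p+1}
=\frac{p-1}{p+1}\Big(A+\frac\omega2M\Big)+\frac{p-3}{p+1}B
$$
has positive coefficients.

\emph{The infimum is attained.} Take a minimizing sequence $(v_n)$, and let $w_n$
be the symmetric decreasing rearrangement of $|v_n|$. Rearrangement of a
nonnegative $H^1$ function preserves its $L^q$ norms and does not increase its
Dirichlet integral \cite[\S3.3 and Lemma 7.17]{LL}. Applying this to $|v_n|$ and
$|v_n|^2$, we get $I(w_n)\leq0$ and $\limsup W(w_n)\leq d$. The first inequality
gives $M(w_n)+B(w_n)\leq KV(w_n)$. So~\eqref{GN} with $r=p$ yields
$V(w_n)\leq KV(w_n)^{\beta+\gamma}$. As $\beta+\gamma>\frac{p+1}4>1$, we have
$\inf_nV(w_n)>0$.

Let $w$ be a limit given by (b). Radial monotonicity gives
$w_n(x)\leq K|x|^{-N/2}$, whence $\int_{|x|>R}w_n^{p+1}\leq KR^{-\theta}$. Thus
$V(w_n)\to V(w)$, and so $w\neq0$, $I(w)\leq0$ and $W(w)\leq d$. It follows that
$\E_\omega(t(w)w)=W(t(w)w)\leq d$, and $t(w)w$ is a minimizer.

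\emph{Minimizers are stationary.} Let $u$ be any minimizer. Let $(v_s)$ be a
family in $X$, with $v_0=u$, along which $M,A,B,V$ are differentiable at $s=0$.
The function $s\mapsto\E_\omega(t(v_s)v_s)$ is minimal at $0$. Since $t(u)=1$ and
$I(u)=0$, we get at $s=0$
$$
0=\frac d{ds}\E_\omega(v_s)+I(u)\frac d{ds}t(v_s)=\frac d{ds}\E_\omega(v_s).
$$
The choice $v_s=u+s\psi$, $\psi\in C_c^\infty$, shows that $u$ is a weak
solution. The choice of the dilations $v_s=u^{1+s}$ shows that $Q(u)=0$.

By Lemma~\ref{approx}, every nonzero weak solution is admissible for $d$. Hence
$m_\omega=d$, and the ground states are exactly the minimizers.
\end{proof}

\begin{lemma}\label{gap}
If $v\in X\setminus\{0\}$ and $Q(v)\leq0$, then
\begin{equation}\label{key}
Q(v)\leq(N+2)\big(\E_\omega(v)-m_\omega\big).
\end{equation}
If $u$ is a ground state and $\sigma>1$, then $\E_\omega(u^\sigma)<m_\omega$ and
$Q(u^\sigma)<0$.
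\end{lemma}

\begin{proof}
In the variable $\tau=\sigma^{N+2}$, the function
$$
\zeta(\tau)=\E_\omega(v^\sigma)
=\tau^{\frac2{N+2}}A(v)+\tau B(v)+\frac\omega2M(v)-\tau^{\frac\theta{N+2}}V(v)
$$
is strictly concave on $(0,\infty)$, and $Q(v^\sigma)=(N+2)\tau\zeta'(\tau)$. The
quantity $I(v^\sigma)$ tends to $\omega M(v)>0$ as $\sigma\to0$ and to $-\infty$
as $\sigma\to\infty$. At a point where it vanishes, Lemma~\ref{nehari} gives
$$
m_\omega\leq\zeta(\tau)\leq\zeta(1)+(\tau-1)\zeta'(1)\leq\zeta(1)-\zeta'(1),
$$
which is~\eqref{key}. For $v=u$ we have $\zeta(1)=m_\omega$ and $\zeta'(1)=0$, so
the second claim follows from strict concavity.
\end{proof}

The last ingredient is the virial argument of Glassey~\cite{Gl}. An inequality
suffices, so we need not show that the variance stays finite.

\begin{lemma}\label{virial}
A regular solution with $a_0\in C_c^\infty$ satisfies, with $K=K(a_0)$,
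$$
0\leq K(1+t)+8\int_0^t(t-s)Q(\phi(s))\,ds.
$$
\end{lemma}

\begin{proof}
Put $\rho=|\phi|^2$ and $\pi_i=\Im(\overline\phi\,\partial_i\phi)$, and sum over
repeated indices. The function $\phi$ solves $\iu\phi_t+\Delta\phi+U\phi=0$ with
the real potential $U=\Delta\rho+\rho^{(p-1)/2}$. Locally in time, $\phi$ is
bounded in $H^4\cap W^{2,\infty}$ and $\phi_t$ in $H^1$. We may therefore
differentiate to get
$$
\rho_t=-2\partial_i\pi_i,\qquad
\partial_t\pi_i=-2\partial_j\ip{\partial_i\phi}{\partial_j\phi}
+\tfrac12\partial_i\Delta\rho+\rho\,\partial_iU,
$$
where
$$
\rho\,\partial_iU=\partial_i\Big(\tfrac12\Delta(\rho^2)-\tfrac12|\nabla\rho|^2
+\tfrac{p-1}{p+1}|\phi|^{p+1}\Big)-\partial_j(\partial_i\rho\,\partial_j\rho).
$$
Let $\psi=|x|^2\chi(x/R)$, where $0\leq\chi\in C_c^\infty$ equals $1$ near $0$,
and let $\V_R=\int\psi\rho\geq0$. Then $\V_R'=2\int\pi_i\partial_i\psi$ and
\begin{align*}
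\V_R''={}&\int\partial_i\partial_j\psi\,
\big(4\ip{\partial_i\phi}{\partial_j\phi}+2\partial_i\rho\,\partial_j\rho\big)
+\int\Delta\psi\,\Big(|\nabla\rho|^2-\tfrac{2(p-1)}{p+1}|\phi|^{p+1}\Big)\\
&-\int(\rho+\rho^2)\Delta^2\psi.
\end{align*}
As $R\to\infty$, we have $\partial_i\partial_j\psi\to2\delta_{ij}$ and
$\Delta^2\psi\to0$ pointwise and boundedly. Hence $\V_R''\to8Q(\phi)$, boundedly
on compact time intervals. For large $R$, the numbers $\V_R(0)$ and $\V_R'(0)$ do
not depend on $R$. We conclude by letting $R\to\infty$ in Taylor's formula for
$\V_R(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{instab}]
Ground states exist by Lemma~\ref{nehari}. Given one of them, $u$, choose
$\sigma>1$ with $\|u^\sigma-u\|_{H^1}<\eps$. Lemma~\ref{gap}, and
Lemma~\ref{approx} applied to $u^\sigma$, provide $a_0\in C_c^\infty$ with
$$
\|a_0-u\|_{H^1}<\eps,\qquad Q(a_0)<0,\qquad
\delta:=(N+2)\big(m_\omega-\E_\omega(a_0)\big)>0.
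$$
Let $\phi$ be a regular solution starting from $a_0$. By~\eqref{cons}
and~\eqref{key}, $Q(\phi(t))$ never lies in $(-\delta,0]$. It is continuous in
$t$ by (a), and negative at $t=0$. So $Q(\phi(t))\leq-\delta$ throughout.
Lemma~\ref{virial} gives $4\delta t^2\leq K(1+t)$, which bounds the interval of
existence.
\end{proof}

\section{Minimizers with prescribed $L^2$ norm}\label{s4}

Write $D=A+B$, so that $\E=D-V$. Letting $\sigma\to0$ in $\E(v^\sigma)$ shows
that $m(c)\leq0$. If $p<3+\frac4N$, then~\eqref{GN} gives
\begin{equation}\label{coerc}
\E(v)\geq D(v)-KM(v)^\beta D(v)^\gamma\qquad\text{with }0<\gamma<1,
\end{equation}
so $m(c)$ is finite.

For $v\in X\setminus\{0\}$ let $\mu=M(v)/c$. The function
$\tilde v(x)=v(\mu^{1/N}x)$, a dilation also used in~\cite{CJS}, satisfies
\begin{equation}\label{dil}
M(\tilde v)=c,\qquad \E(\tilde v)=\mu^{-1}\big(\mu^{2/N}D(v)-V(v)\big).
\end{equation}
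When $m(c)$ is finite, $\E(\tilde v)\geq m(c)$ thus becomes an inequality without
constraint:
\begin{equation}\label{scale}
V(v)+\frac{m(c)}cM(v)\leq\Big(\frac{M(v)}c\Big)^{2/N}D(v)
\qquad\text{for all }v\in X.
\end{equation}
We average it over the translates of a cut-off function, a device that we take
from Lieb~\cite{Lieb}.

\begin{lemma}\label{compact}
Let $1<p<3+\frac4N$ and $m(c)<0$. Suppose that $v_n\in X$, $M(v_n)\to c$ and
$\limsup\E(v_n)\leq m(c)$. Then, after translations, a subsequence converges in
$H^1$ to an element of $\G(c)$.
\end{lemma}

\begin{proof}
By~\eqref{coerc} and $m(c)<0$, we have $K^{-1}\leq D(v_n)\leq K$ for large $n$.
By~\eqref{GN}, $V(v_n)$ and $\|v_n\|_4$ are bounded too. For $R\geq2$ put
$$
\chi(x)=\min\{1,(R-|x|)_+\},\quad\chi_y=\chi(\cdot-y),\quad
q_n(R)=\sup_y\int_{\mathbb B(y,R)}|v_n|^2.
$$
Since $\int\chi\nabla\chi=\int\chi^3\nabla\chi=0$, Fubini's theorem gives, for
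$v\in X$,
\begin{gather*}
\int M(\chi_yv)\,dy=\|\chi\|_2^2M(v),\qquad
\int V(\chi_yv)\,dy=\|\chi\|_{p+1}^{p+1}V(v),\\
\int D(\chi_yv)\,dy=\|\chi\|_2^2A(v)+\|\chi\|_4^4B(v)
+A(\chi)M(v)+B(\chi)\|v\|_4^4.
\end{gather*}
After division by the volume of $\mathbb B(0,R)$, each $\|\chi\|_r^r$ becomes
$1+O(1/R)$, while $A(\chi)$ and $B(\chi)$ become $O(1/R)$. Now
apply~\eqref{scale} to $\chi_yv_n$, bound $M(\chi_yv_n)$ on the right by
$q_n(R)$, and integrate in $y$. We obtain
$$
V(v_n)+\frac{m(c)}cM(v_n)\leq\Big(\frac{q_n(R)}c\Big)^{2/N}D(v_n)+\frac KR.
$$
By hypothesis the left side is at least $D(v_n)-o(1)$. Hence
\begin{equation}\label{conc}
\liminf_{n\to\infty}\Big(\frac{q_n(R)}c\Big)^{2/N}\geq1-\frac KR,
\end{equation}
with $K$ independent of $R$.

We may therefore translate the $v_n$ so that, for large $n$, a fixed ball
$\mathbb B(0,R_0)$ carries mass greater than $2c/3$. Let $u$ be a limit given by
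(b), and let $0<\eta<c/3$. By~\eqref{conc} there is $R$ such that, for large $n$,
some ball of radius $R$ carries mass greater than $c-\eta$. Since $M(v_n)\to c$,
this ball meets $\mathbb B(0,R_0)$, and so lies in $\mathbb B(0,R_0+2R)$. Thus
$M(u)\geq c-\eta$. It follows that $M(u)=c$, so $v_n\to u$ in $L^2$ and in
$L^{p+1}$. Finally
$$
m(c)\leq\E(u)\leq\liminf\E(v_n)\leq\limsup\E(v_n)\leq m(c).
$$
So $u\in\G(c)$ and $D(v_n)\to D(u)$. As $A$ and $B$ are both lower
semicontinuous, $A(v_n)\to A(u)$, and the convergence is strong in $H^1$.
\end{proof}

To decide the sign of $m(c)$, define $c_*\in[0,\infty)$ by a quotient of
Weinstein's type~\cite{We}:
$$
c_*^{2/N}=\inf_{v\in X\setminus\{0\}}\frac{M(v)^{2/N}D(v)}{V(v)}.
$$
From~\eqref{dil} we read off that
\begin{equation}\label{sign}
m(c)<0\quad\Longleftrightarrow\quad c>c_*.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{threshold}]
In this range, $|v|^{p+1}\leq|v|^{2+4/N}+|v|^{4+4/N}$. The first term has
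integral at most $KM(v)^{2/N}A(v)$, by the Gagliardo--Nirenberg inequality in
$H^1$. The second has integral at most $KM(v)^{2/N}B(v)$, by~\eqref{GN}. Hence
$c_*>0$.

If $M(v)=c<c_*$, then $V(v)<D(v)$, so $\E(v)>0$. As $m(c)\leq0$, this proves i).

Let $c>c_*$ and $p<3+\frac4N$. By~\eqref{sign} and Lemma~\ref{compact}, $m(c)$ is
negative and attained. For $c'>c$, apply~\eqref{scale}, with $c'$ in place of
$c$, to an element of $\G(c)$. This gives $m(c')\leq(c'/c)m(c)<m(c)$, and ii)
follows.

Let $c>c_*$ and $p=3+\frac4N$. Some $v$ of mass $c$ has $\E(v)<0$, and hence
$B(v)<V(v)$. Then
$\E(v^\sigma)=\sigma^2A(v)+\sigma^{N+2}(B(v)-V(v))\to-\infty$ as
$\sigma\to\infty$.
\end{proof}

\section{Orbital stability}\label{s5}

\begin{proof}[Proof of Theorem~\ref{stab}]
If $p<1+\frac4N$, then $\theta<2$, so $D(v^\sigma)/V(v^\sigma)\to0$ as
$\sigma\to0$, and $c_*=0$. The claims on the sign of $m(c)$ now follow
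from~\eqref{sign}. Assume $m(c)<0$. By Lemma~\ref{compact}, $\G(c)$ is nonempty,
and compact in $H^1$ up to translations.

If stability fails, there are $\eps>0$, regular solutions $\phi_n$ with data
$a_n$, and times $t_n$ allowed by i) or ii) with $\delta=1/n$, such that
\begin{equation}\label{contra}
\dist(a_n,\G(c))<1/n,\qquad\dist(\phi_n(t_n),\G(c))\geq\eps.
\end{equation}
We claim that $\limsup\E(a_n)\leq m(c)$ along a subsequence. This is clear under
the energy condition in i). In the other cases $(a_n)$ is bounded in $L^\infty$:
by the Sobolev embedding if $N=1$, and by~\eqref{T0} and~\eqref{contra} in case
ii). A subsequence of translates of $a_n$ converges in $H^1$ to an element of
$\G(c)$, so the claim follows from (a).

By~\eqref{cons}, the functions $v_n=\phi_n(t_n)$ satisfy the hypotheses of
Lemma~\ref{compact} along this subsequence. Since $\G(c)$ is invariant under
translations, this contradicts~\eqref{contra}.
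\end{proof}

\begin{remark}\label{topology}
Condition~\eqref{T0} can always be met, by continuity. In the setting of
Theorem~\ref{cauchy}, $T_0$ can still be chosen in terms of $\|a_0\|_{H^k}$
alone, since that norm controls $\|a_0\|_\infty$ and $\|\phi_t\|_{H^1}$ on
$[0,T]$. For $N\geq2$ the functional $B$ is not continuous for the $H^1$ norm, so
closeness to $\G(c)$ in $H^1$ does not make $\E(a_0)$ close to $m(c)$. The
Cazenave--Lions argument invoked in~\cite{CJS} needs the latter, which is why it
is explicit in i). For $N\geq2$ we make no claim on the maximal interval of
existence for perturbations that are small only in $H^1$.
\end{remark}

\end{document}
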